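\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\KK}{\mathbb K}
\newcommand{\KM}{\mathcal K^M}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\et}{\text{\'et}}

\begin{document}

\title{A unit theorem for Milnor K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

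\begin{abstract}
Let $X$ be a separated scheme of finite type over a finite or algebraically closed field and let $n\geq 1$.
We prove that $H^0(X,\mathcal K^M_n)$ is the direct sum of a torsion group, a $\Q$-vector space and a lattice of finite rank, and that the lattice is zero if $X$ is proper.
This strengthens a divisibility theorem of Colliot-Th\'el\`ene and Schreieder and removes its assumptions on smoothness, projectivity and the characteristic.
We also show that every Milnor K-group of a function field over an algebraically closed field is the direct sum of a free group and a divisible group, and we determine the bidegrees in which the unit theorem holds for the motivic cohomology and the Bloch--Ogus groups of all smooth quasi-projective varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a variety over an algebraically closed field $k$.
The unit theorem of Rosenlicht and Samuel \cite{Sam} says that $H^0(X,\KM_1)=\mathcal O(X)^\ast$ is the direct sum of $k^\ast$ and a lattice of finite rank, which is zero if $X$ is proper.
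For $X$ smooth and projective, Colliot-Th\'el\`ene and Raskind \cite{CTR} proved that $H^0(X,\mathcal K_2)$ and $H^1(X,\mathcal K_2)$ are, away from the characteristic, direct sums of a divisible group and a finite group; see \cite{GS} for $p$-primary results.

In higher degree, the closest earlier result is due to Colliot-Th\'el\`ene and Schreieder \cite[Theorem 1.1]{CTS}.
It asserts that the reduction map
\begin{equation}\label{eq:red}
H^0(X,\KM_n)\longrightarrow H^0(X,\KM_n/m)
\end{equation}
is zero if $n\geq1$, $X$ is smooth and projective over a separably closed field, and $m$ is invertible in that field.
Thus an unramified class can be divided by $m$ in $K^M_n(k(X))$, although the result of the division may be ramified.

Here we describe the group $H^0(X,\KM_n)$ itself, for arbitrary $X$ and at all primes at once.

\subsection{Global sections of the Milnor K-sheaf}
We write $p$ for the exponential characteristic of $k$.
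Over a finite field, $\KM_n$ denotes the improved Milnor K-sheaf of \cite{Ker10}.

\begin{theorem}\label{thm:main}
Let $k$ be a finite or algebraically closed field, let $X$ be a separated $k$-scheme of finite type and let $n\geq1$.
Then
$$
H^0(X,\KM_n)\simeq \Z^\rho\oplus T\oplus V,
$$
where $\rho$ is finite, $T$ is a torsion group and $V$ is a $\Q$-vector space.
If $X$ is proper, then $\rho=0$.
If $X$ is smooth, then $T\simeq\bigoplus_{\ell\neq p}H^{n-1}_{nr}(X,\Q_\ell/\Z_\ell(n))$.
\end{theorem}

The scheme $X$ may be singular and non-reduced.
For the map \eqref{eq:red} we obtain the following.

\begin{corollary}\label{cor:main}
In the notation of Theorem \ref{thm:main}, let $k$ be algebraically closed and let $m\geq1$.
Assume that $m$ is invertible in $k$ or that $X$ is smooth.
Then the image of \eqref{eq:red} is generated by $\rho$ elements.
In particular, \eqref{eq:red} is zero if $X$ is proper.
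For $m$ invertible in $k$, this last assertion holds over every separably closed field.
\end{corollary}

The remaining restrictions cannot be dropped.
For $n=1$ and $m=p>1$, the map \eqref{eq:red} is nonzero for $X=\Spec k[t]/(t^2)$, and for $X=\Spec k$ if $k$ is imperfect.

In view of \cite{CTR}, one may hope that $T$ is finite modulo its divisible part when $X$ is smooth and projective.
Combining Theorem \ref{thm:main} with work of Colliot-Th\'el\`ene--Voisin \cite{CTV} and Schreieder \cite{Sch25}, we find exactly when this happens over $\C$.

\begin{theorem}\label{thm:finite}
Let $n\geq1$.
The group $H^0(X,\KM_n)$ is the direct sum of a divisible group and a finite group for all smooth complex projective varieties $X$ if and only if $n\leq4$.
\end{theorem}

\subsection{Milnor K-theory of function fields}
For an abelian group $A$, with torsion subgroup $A_\tors$ and maximal divisible subgroup $A_\dv$, we put
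$$
A^\circ\coloneqq A_\tors+A_\dv\quad\text{and}\quad L(A)\coloneqq A/A^\circ .
$$
The first assertion of Theorem \ref{thm:main} means that $L(H^0(X,\KM_n))$ is finitely generated, see Lemma \ref{lem:groups}.

\begin{theorem}\label{thm:fields}
Let $F$ be a finitely generated extension of a finite or algebraically closed field $k$ and let $n\geq1$.
\begin{enumerate}
\item The abelian group $L(K^M_n(F))$ is free.
\item If $F=k(X)$ with $X$ smooth and projective, then a class $\alpha\in K^M_n(F)$ lies in $K^M_n(F)^\circ$ if and only if $\partial_x\alpha\in K^M_{n-1}(\kappa(x))^\circ$ for all $x\in X^{(1)}$.
\item If $k$ is algebraically closed, then $K^M_n(F)^\circ$ is divisible.
Both $K^M_n(F)$ and the Quillen K-group $K_n(F)$ are then direct sums of $L(K^M_n(F))$ and a divisible group.
\end{enumerate}
\end{theorem}

Over an algebraically closed field, item (2) replaces the sufficient condition for divisibility in \cite[Corollary 1.2]{CTS} by a necessary and sufficient one.
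Moreover, a class that is divisible by infinitely many integers lies in a divisible subgroup.
Milnor K-groups modulo divisible elements have previously been used to reconstruct function fields, see \cite{BT,CP}.

\subsection{Motivic cohomology and Bloch--Ogus groups}
Let $X$ be equi-dimensional and quasi-projective.
We write $H^i(X,\Z(n))=\CH^n(X,2n-i)$; this is motivic cohomology if $X$ is smooth.
We denote the associated Zariski sheaves by $\mathcal H^i(\Z(n))$, and the subgroup of classes supported in codimension at least $c$ by $N^c$.

\begin{theorem}\label{thm:motivic}
Let $X$ be an equi-dimensional quasi-projective scheme over a finite or algebraically closed field.
\begin{enumerate}
\item $L(H^i(X,\Z(n)))$ is zero for $i<n$ and finitely generated for $i=n$.
Moreover, $L(N^cH^i(X,\Z(n)))=0$ for $c>i-n$.
\item If $X$ is smooth, then $L(H^j(X,\mathcal H^q(\Z(n))))=0$ for all $j$ and all $q\neq n$.
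\item If $X$ is smooth and $j\in\{0,1\}$, then $L(H^{n+j}(X,\Z(n)))$ and $L(H^j(X,\KM_n))$ are finitely generated.
They are zero if $X$ is also projective and $j\neq n$.
\end{enumerate}
\end{theorem}

The range is optimal: for each $2\leq j\leq n$, finite generation fails for both groups in (3), see Proposition \ref{prop:sharp}.

Since $L(A)=0$ implies $A\otimes\Q/\Z=0$, item (1) contains \cite[Theorems 1.4 and 1.6]{CTS}; note that purely inseparable extensions of $k$ do not affect these groups once $p$ is inverted.
Much of the vanishing for $H^i(X,\Z(n))$ was known in the smooth case.
For $i<n$, and for $X$ projective after inverting $p$, see Kahn \cite{Kah03}, \cite[Theorem 1.3]{Kah18}, and also \cite{Gei} and \cite[Appendix C]{CTS}.
The new points are the finite generation in degrees $n$ and $n+1$, and the assertions on Bloch--Ogus groups, for which \cite[Theorem 6.1]{CTS} controls only certain reduction maps.

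We do not settle \cite[Question 1.7]{CTS}, on smooth projective varieties, in the range $n+2\leq i<2n$.
Nor do we prove that $V=0$ for smooth varieties over finite fields, as Bass's conjecture would suggest.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains notation and known results.

In Section \ref{sec:negligible} we develop a form of the weight argument that is uniform in $m$.
The argument goes back to Bloch and to \cite{CTR}, and its combination with alterations appears in \cite{Kah03,CTS}.
We record its outcome as a single element of an integral group ring which annihilates cohomology modulo $m$ for every $m$.

In Section \ref{sec:smooth} we prove Theorems \ref{thm:fields} and \ref{thm:motivic}.
The idea of lifting unramified classes to large open subsets is taken from \cite{CTS}.
In fact, Propositions 4.4 and 5.9 there already yield $H^0(X,\KM_n)\otimes\Q_\ell/\Z_\ell=0$ for $X$ smooth projective, $n\geq 1$ and $\ell\neq p$.

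In Section \ref{sec:singular} we prove Theorem \ref{thm:main} and Corollary \ref{cor:main}.
A singular scheme has no Gersten resolution, so we divide a section locally and use the above annihilators to make the local quotients agree.
At the prime $p$, the annihilators are polynomials in the absolute Frobenius and come from pro-descent in K-theory.

Appendix \ref{sec:appendix} contains the examples and the proof of Theorem \ref{thm:finite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Unless stated otherwise, $k$ is finite or algebraically closed.
An algebraic scheme is a separated $k$-scheme of finite type; it is a variety if it is integral.
A variety is \emph{good} if it is given as $Y\setminus D$, with $Y$ smooth projective and $D$ a strict normal crossing divisor.
By \cite[Theorem 4.1]{deJ}, every variety $X$ admits an alteration $X'\to X$, that is, a proper, surjective and generically finite morphism, with $X'$ good.
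If $X$ is proper, then $D=\emptyset$.

\subsection{Abelian groups}

\begin{lemma}\label{lem:groups}
Let $A$ be an abelian group.
\begin{enumerate}
\item An element $a$ lies in $A^\circ$ if and only if $Na\in A_\dv$ for some $N\geq1$.
In particular, $L(A)$ is torsion-free.
If it is free, then $A\simeq L(A)\oplus A_\tors\oplus V$ for a $\Q$-vector space $V$.
\item $L$ is an additive functor that commutes with direct sums.
If $f\colon A\to B$ and $g\colon B\to A$ satisfy $gf=e\cdot\mathrm{id}$ with $e\neq0$, then $L(f)$ is injective.
\item If $A[m]$ is finite for all $m\geq1$, then $A_\dv=\bigcap_m mA$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $Na\in A_\dv$, then $Na=Nd$ with $d\in A_\dv$, and $a-d$ is torsion.
The converse is clear.
A complement $V$ of the torsion subgroup of $A_\dv$ satisfies $A^\circ=A_\tors\oplus V$.
This proves (1).
Homomorphisms preserve $A_\tors$ and $A_\dv$, and so (2) follows from the torsion-freeness of $L(A)$.
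For $a\in\bigcap mA$ as in (3), the sets $\{b\mid r!\,b=a\}$ form an inverse system of nonempty finite sets.
A point of its limit defines a homomorphism $\Q\to A$ with $1\mapsto a$.
\end{proof}

\subsection{Motivic cohomology}
Let $X$ be equi-dimensional and quasi-projective, with Bloch's cycle complex $z^n(X,\bullet)$.
For $\Lambda\in\{\Z,\Z/m\}$ we put $H^i(X,\Lambda(n))\coloneqq H_{2n-i}(z^n(X,\bullet)\otimes\Lambda)$.
This group is zero if $n<0$ or $i>2n$.
For $Z\subset X$ closed of pure codimension $c$ with complement $U$, the sequence
\begin{equation}\label{eq:loc}
H^{i-2c}(Z,\Lambda(n-c))\to H^i(X,\Lambda(n))\to H^i(U,\Lambda(n))\xrightarrow{\partial}H^{i+1-2c}(Z,\Lambda(n-c))
\end{equation}
is exact \cite{Blo94}.
A nonempty closed subset of codimension at least $c$ lies in one of pure codimension $c$, and we enlarge closed subsets in this way without comment.

For $X$ smooth, the \'etale complex $\Z/m(n)$ is $\mu_m^{\otimes n}$ if $m$ is prime to $p$, and $W_r\Omega^n_{\log}[-n]$ if $m=p^r$.
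We have the following theorem of Rost--Voevodsky and Geisser--Levine \cite{Voe,GL00,GL01}.

\begin{theorem}\label{thm:BL}
If $X$ is smooth and $m\geq1$, then $H^i(X,\Z/m(n))\to H^i_\et(X,\Z/m(n))$ is bijective for $i\leq n$ and injective for $i=n+1$.
\end{theorem}

\begin{lemma}\label{lem:finite}
For $i\leq n$, the group $H^i(X,\Z/m(n))$ is finite.
Hence so is its quotient $H^{i+1}(X,\Z(n))[m]$.
\end{lemma}
\begin{proof}
We may assume that $m$ is prime and, by \eqref{eq:loc} and induction on the dimension, that $X$ is a smooth variety.
For $m\neq p$ we use Theorem \ref{thm:BL} and the finiteness of \'etale cohomology.
For $m=p$, the only nonzero group is $H^0(X,\Omega^n_{\log})$.
Its elements are generically sums of forms $d\log f_1\wedge\dots\wedge d\log f_n$.
They thus have at most simple poles on a normal projective compactification of $X$, and so they span a finite-dimensional $k$-vector space.
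They are also fixed by the Cartier operator.
Applying that operator to a shortest linear relation, normalized to have a coefficient $1$, we see that $\F_p$-independent elements are $k$-independent.
\end{proof}

\subsection{Gersten complexes}\label{subsec:gersten}
Filter $z^n(X,\bullet)$ by the codimension of the image of a cycle in $X$.
By localization, this gives the coniveau spectral sequence with
$$
E_1^{j,q}=\bigoplus_{x\in X^{(j)}}H^{q-j}(\kappa(x),\Z(n-j)).
$$
The rows $q>n$ are zero.
The row $q=n$ is the Gersten complex of Milnor K-theory.
We denote it by $R(X,n)$ and place $E_1^{n-s,n}=\bigoplus K^M_s(\kappa(x))$ in homological degree $s$.
For dimension reasons, all of $z^n(X,s)$ lies in filtration step $n-s$.
Every $s$-chain is therefore a cycle in the $(n-s)$-th graded complex, and taking its class defines a chain map
\begin{equation}\label{eq:edge}
z^n(X,\bullet)\longrightarrow R(X,n).
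\end{equation}
This map induces the edge homomorphism and is the identity in degree zero.
It commutes with open restrictions and closed pushforwards.

If $X$ is smooth, then $E_2^{j,q}=H^j(X,\mathcal H^q(\Z(n)))$ by \cite[Theorem 10.1]{Blo86}, and $\mathcal H^n(\Z(n))=\KM_n$ by \cite{Ker09,Ker10}.
For an alteration $f$ between smooth quasi-projective varieties, the projection formula gives $f_\ast f^\ast=\deg(f)$ on $H^i(-,\Lambda(n))$ and on $H^j(-,\KM_n)$, see \cite{Blo86,Ros}.

\begin{lemma}\label{lem:lift}
Let $\gamma\in E_1^{j,q}$ be a cycle and let $Z$ be the closure of its support.
Then $\gamma$ extends to a class in $H^{q-j}(Z\setminus W,\Z(n-j))$ for some closed subset $W\subset Z$ of codimension at least $j+2$ in $X$.
\end{lemma}
\begin{proof}
Extend $\gamma$ to $Z\setminus Z'$, where $Z'$ has pure codimension one in $Z$.
Its boundary on $Z'$ vanishes at the generic points of $Z'$, hence on $Z'\setminus W$ for some nowhere dense closed subset $W\subset Z'$.
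Now apply \eqref{eq:loc} to $Z'\setminus W\subset Z\setminus W$.
\end{proof}

\section{Negligible Galois modules}\label{sec:negligible}

\subsection{A criterion for divisibility}
We call $k$ \emph{small} if it is finite or an algebraic closure of a finitely generated field $k_0$.
In the first case we put $G\coloneqq1$.
In the second we put $G\coloneqq\operatorname{Aut}(k/k_0)$, where we enlarge $k_0$ so that the finitely many schemes and morphisms under discussion are defined over it.
A class in $H^i(X,\Z(n))$ or $H^j(X,\KM_n)$ is defined over a finitely generated field.
It therefore descends to a small algebraically closed subfield if $k$ is algebraically closed, and it is fixed by an open subgroup of $G$ if $k$ is small.

\begin{definition}
A $\Z[G]$-module $M$ is negligible if for every open subgroup $H\subset G$ there is an element $\theta=\sum c_\sigma\sigma\in\Z[H]$ with $\theta M=0$ and $\deg\theta\coloneqq\sum c_\sigma\neq0$.
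\end{definition}

This notion does not change if $G$ is replaced by an open subgroup.
Modules of finite exponent are negligible, and for $G=1$ there are no others.
Negligible modules are stable under subquotients, and also under extensions, because the degree is multiplicative.

For $X$ equi-dimensional and quasi-projective we put
$$
\HH^i(X,n)\coloneqq\prod_{m\geq1}H^i(X,\Z/m(n)).
$$
These groups inherit the exact sequences \eqref{eq:loc}.

\begin{lemma}\label{lem:criterion}
Let $k$ be small and let $i\leq n+1$.
If the image of $\alpha\in H^i(X,\Z(n))$ in $\HH^i(X,n)$ lies in a negligible submodule, then $\alpha\in H^i(X,\Z(n))^\circ$.
\end{lemma}
\begin{proof}
Choose an open subgroup $H$ that fixes $\alpha$, and $\theta\in\Z[H]$ of nonzero degree that kills the submodule.
Then $\deg(\theta)\alpha=\theta\alpha$ is divisible by every $m$.
We conclude by Lemmas \ref{lem:groups} and \ref{lem:finite}.
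\end{proof}

\subsection{Smooth projective varieties}

\begin{proposition}\label{prop:projective}
Let $Y$ be a smooth projective variety over a small field $k$.
If $i\leq n+1$ and $i\neq2n$, then $\HH^i(Y,n)$ is negligible.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:BL}, it is enough to show that $\prod_mH^i_\et(Y,\Z/m(n))$ is negligible for all $i<2n$.
If $k$ is finite, the Hochschild--Serre sequence expresses each factor through the Galois invariants in degree $i$ and the coinvariants in degree $i-1$ over $\bar k$.
On invariants and coinvariants, an element of the group ring acts by its degree.
We may thus assume that $k$ is algebraically closed.

For every prime $\ell$, including the characteristic, put $H^i_\ell\coloneqq\varprojlim_rH^i_\et(Y,\Z/\ell^r(n))$.
There are exact sequences
$$
0\longrightarrow H^i_\ell/\ell^r\longrightarrow H^i_\et(Y,\Z/\ell^r(n))\longrightarrow H^{i+1}_\ell[\ell^r]\longrightarrow0 .
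$$
The torsion subgroup of $H^\ast_\ell$ has finite exponent; for $\ell=p$, see \cite[IV.3]{IR} and \cite[\S1]{Mil}.
It is zero for almost all $\ell$, by \cite{Gab} in positive characteristic and by comparison with singular cohomology in characteristic zero.
Let $e\geq1$ kill all these torsion subgroups.
If $\theta$ kills $V_\ell\coloneqq H^i_\ell\otimes\Q$ for all $\ell$, then $e^2\theta$ kills $H^i_\et(Y,\Z/m(n))$ for all $m$.
As $k_0$ may be replaced by any finite extension, it suffices to find such a $\theta$ of nonzero degree in $\Z[G]$.

Spread $Y$ out to a smooth projective morphism $\mathcal Y\to S$, where $S$ is integral, smooth over $\Z$ or $\F_p$, and has function field $k_0$.
Let $s\in S$ be a closed point with residue field $\F_q$, and let $\sigma_s\in G$ be a lift of the geometric Frobenius to a decomposition group at $s$.
By smooth proper base change and \cite{Del}, the characteristic polynomial of $\sigma_s$ on $V_\ell$, for $\ell\nmid q$, has rational coefficients and does not depend on $\ell$.
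Its roots have absolute value $q^{(i-2n)/2}\neq1$.
Clearing denominators gives $P_s\in\Z[t]$ with $P_s(1)\neq0$, such that $P_s(\sigma_s)$ kills $V_\ell$ for all $\ell\nmid q$.
In characteristic zero we take $\theta=P_s(\sigma_s)P_{s'}(\sigma_{s'})$, where $s$ and $s'$ have different residue characteristics.

In characteristic $p>1$, we claim that $P_s(\sigma_s)$ also kills $V_p$, provided that $S$ is small enough.
The $i$-th crystalline cohomology of $\mathcal Y/S$ is a convergent $F$-isocrystal $(\mathcal E,\varphi)$ on $S$, whose fibres are the rational crystalline cohomology groups of the fibres of $\mathcal Y$, see \cite[\S3]{Ogu}.
Shrink $S$ so that its Newton polygon is constant.
Then $\mathcal E$ has a slope filtration \cite[\S\S3--4]{Ked}.
Its graded piece of slope $n$, with Frobenius $p^{-n}\varphi$, is unit-root and so corresponds to a lisse $\Q_p$-sheaf on $S$, see \cite[Theorem 2.1]{Cre}.
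The stalk of this sheaf at an algebraically closed point $\bar x$ is $\mathcal E_{\bar x}^{\varphi=p^n}$.
At the geometric generic point, this is the $G$-module $V_p$, see \cite[Proposition 1.15]{Mil}.
On the stalk at $\bar s$, the geometric Frobenius acts as $q^{-n}$ times the linear $q$-Frobenius of $\mathcal E_s$.
That operator is annihilated by $P_s$, by Katz--Messing \cite{KM}.
This proves the claim, and we take $\theta=P_s(\sigma_s)$.
\end{proof}

\subsection{Residues on good varieties}\label{subsec:res}
Let $X=Y\setminus D$ be good, with $k$ not necessarily small.
Let $D^{[a]}$ be the disjoint union of the $a$-fold intersections of distinct components of $D$, with $D^{[0]}=Y$.
Alternating sums of pushforwards define a double complex with columns $z^{n-a}(D^{[a]},\bullet)$, $a\geq0$.
Let $C$ be its total complex.
By localization and induction on the number of components of $D$, restriction from the column $a=0$ is a quasi-isomorphism $C\otimes\Lambda\to z^n(X,\bullet)\otimes\Lambda$.

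Fix $i\leq\min(n+1,2n)$, and put $b\coloneqq2n-i$ and
$$
Q\coloneqq\operatorname{coker}\bigl(\CH^{i-n-1}(D^{[b+1]})\to\CH^{i-n}(D^{[b]})\bigr).
$$
If $C'\subset C$ is the subcomplex of columns $a<b$, then $H_b((C/C')\otimes\Lambda)=Q\otimes\Lambda$.
We obtain an exact sequence
\begin{equation}\label{eq:res}
H_b(C'\otimes\Lambda)\longrightarrow H^i(X,\Lambda(n))\xrightarrow{\ \res\ }Q\otimes\Lambda .
\end{equation}
The group $Q$ is zero for $i<n$, is $\CH^0(D^{[n]})$ for $i=n$, and is a quotient of $\operatorname{Pic}(D^{[n-1]})$ for $i=n+1$.
By the N\'eron--Severi theorem, $L(Q)$ is finitely generated, and it is invariant under extensions of algebraically closed ground fields.

The same construction applies to the complexes $R(D^{[a]},n-a)\otimes\Lambda$, whose localization sequences are termwise split, and it leads to the same group $Q$.
By \eqref{eq:edge}, the map $\res$ therefore factors as
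\begin{equation}\label{eq:res-factors}
H^i(X,\Lambda(n))\longrightarrow H_b(R(X,n)\otimes\Lambda)\xrightarrow{\ \res\ }Q\otimes\Lambda .
\end{equation}
For $i=n$ and $\Lambda=\Z$, a cycle of degree $n$ in the total Gersten complex consists of an element of $K^M_{n-a}$ at each generic point of each $D^{[a]}$.
Up to sign, each of these with $a\geq1$ is a tame symbol of an element in the preceding column.
The components of $\res$ are thus iterated tame symbols, and $\res$ extends to a homomorphism
\begin{equation}\label{eq:res-generic}
K^M_n(k(X))\longrightarrow\CH^0(D^{[n]}).
\end{equation}

\begin{proposition}\label{prop:good}
If $k$ is small, then the kernel of $\res\colon\HH^i(X,n)\to\prod_mQ/m$ is negligible.
\end{proposition}
\begin{proof}
The columns give a finite filtration of $\prod_mH_b(C'\otimes\Z/m)$ by subquotients of the groups $\HH^{i-a}(D^{[a]},n-a)$ with $a<b$.
We have $i-a\leq(n-a)+1$ and $i-a<2(n-a)$.
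The result follows from Proposition \ref{prop:projective} and \eqref{eq:res}.
\end{proof}

\begin{corollary}\label{cor:below}
Let $X$ be an equi-dimensional quasi-projective scheme over a small field.
Then $\HH^i(X,n)$ is negligible for $i<n$.
\end{corollary}
\begin{proof}
For good varieties this is Proposition \ref{prop:good}.
It follows for smooth varieties, because the kernel of the pullback to a good alteration is killed by the degree.
In general, we remove from $X_{\mathrm{red}}$ a closed subset of pure codimension one with smooth complement, and use \eqref{eq:loc} and induction on the dimension.
\end{proof}

\section{Proof of Theorems \ref{thm:fields} and \ref{thm:motivic}}\label{sec:smooth}

\subsection{Residues detect the lattice}

\begin{proposition}\label{prop:detect}
Let $X$ be a good variety, let $j\in\{0,1\}$ with $j\leq n$, and let $Q$ be as in Section \ref{subsec:res} for $i=n+j$.
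Then $\res$ induces injections
$$
L(H^{n+j}(X,\Z(n)))\hookrightarrow L(Q)\quad\text{and}\quad L(H^j(X,\KM_n))\hookrightarrow L(Q).
$$
\end{proposition}
\begin{proof}
Let $\alpha$ be a class in $H^{n+j}(X,\Z(n))$ or $H^j(X,\KM_n)$ with $\res(\alpha)\in Q^\circ$.
By the invariance of $L(Q)$, we may assume that $k$ is small.
Passing to a nonzero multiple of $\alpha$, we may also assume that $\res(\alpha)\in Q_\dv$, so that it vanishes in every $Q/m$.
For $\alpha\in H^{n+j}(X,\Z(n))$, we then conclude by Proposition \ref{prop:good} and Lemma \ref{lem:criterion}.

Let $\alpha\in H^j(X,\KM_n)$.
By Lemma \ref{lem:lift} and pushforward, there are a closed subset $W$ of pure codimension $j+2$, with complement $U$, and a class $\tilde\alpha\in H^{n+j}(U,\Z(n))$ that lifts $\alpha|_U$.
The complexes $R(X,n)$ and $R(U,n)$ agree in codimension at most $j+1$, so that
$$
H_{n-j}(R(X,n)\otimes\Lambda)=H_{n-j}(R(U,n)\otimes\Lambda).
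$$
By \eqref{eq:res-factors}, $\res$ thus extends to $H^{n+j}(U,\Lambda(n))$.
The cokernel of $\HH^{n+j}(X,n)\to\HH^{n+j}(U,n)$ embeds into $\HH^{n-j-3}(W,n-j-2)$, which is negligible by Corollary \ref{cor:below}.
Together with Proposition \ref{prop:good}, this shows that $\res$ has negligible kernel on $\HH^{n+j}(U,n)$.
Lemma \ref{lem:criterion} now gives $\tilde\alpha\in H^{n+j}(U,\Z(n))^\circ$, and hence $\alpha\in H^j(X,\KM_n)^\circ$.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $X$ be equi-dimensional and quasi-projective and let $A=H^n(X,\Z(n))$.
\begin{enumerate}
\item $L(A)$ is finitely generated.
\item A class lies in $A^\circ$ if and only if its value at each generic point $\eta$ of $X$ lies in $K^M_n(\kappa(\eta))^\circ$.
\item Membership in $A^\circ$ can be tested after any extension of algebraically closed ground fields.
\end{enumerate}
\end{corollary}
\begin{proof}
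Let $U\subset X_{\mathrm{red}}$ be a smooth open subset whose complement $Z$ has pure codimension one, and choose good alterations of the components of $U$.
Pullback followed by $\res$ defines a homomorphism $r$ from $A$ to a free group of finite rank.
It is compatible with field extensions as in (3), and by \eqref{eq:res-generic} it factors through $\bigoplus_\eta K^M_n(\kappa(\eta))$.
All three assertions thus follow if we prove $A^\circ=\ker r$.

Clearly $A^\circ\subset\ker r$.
Conversely, let $r(\alpha)=0$; we may assume that $k$ is small.
By Proposition \ref{prop:detect} and Lemma \ref{lem:groups}(2), we have $\alpha|_U\in H^n(U,\Z(n))^\circ$.
A nonzero multiple of $\alpha$ therefore maps into the kernel of $\HH^n(X,n)\to\HH^n(U,n)$.
This kernel is a quotient of the negligible module $\HH^{n-2}(Z,n-1)$, and Lemma \ref{lem:criterion} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:motivic}}

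\begin{proof}[Proof of Theorem \ref{thm:motivic}]
For $i<n$, descent to a small field, Corollary \ref{cor:below} and Lemma \ref{lem:criterion} give $L(H^i(X,\Z(n)))=0$.
The case $i=n$ is Corollary \ref{cor:generic}.
For $c\geq0$, the group $N^cH^i(X,\Z(n))$ is the sum of the images of the groups $H^{i-2c}(Z,\Z(n-c))$ with $Z$ of pure codimension $c$.
If $c>i-n$, then $i-2c<n-c$.
This proves (1).

For (2) we may assume $q<n$.
By Lemma \ref{lem:lift}, each class in $E_2^{j,q}$ lies in the image of a homomorphism
$$
H^{q-j}(Z\setminus W,\Z(n-j))\longrightarrow E_2^{j,q},
$$
given by restriction to the generic points of $Z$.
By (1), $L$ vanishes on the source.

For (3) we may assume that $X$ is connected and that $j\leq n$, as the groups are zero otherwise.
By Lemma \ref{lem:groups}(2), finite generation can be checked on a good alteration, where it follows from Proposition \ref{prop:detect}.
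If $X$ is projective and $j<n$, we take $D=\emptyset$; then $b=n-j>0$ and $Q=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fields}}

\begin{proof}[Proof of Theorem \ref{thm:fields}]
We start with (2).
The condition is necessary by functoriality.
Assume that it holds, and lift $\alpha$ to $H^n(U,\Z(n))$, where $Z=X\setminus U$ is a divisor.
By Corollary \ref{cor:generic}(2), we have $\partial\alpha\in H^{n-1}(Z,\Z(n-1))^\circ$.
By Corollary \ref{cor:generic}(3), this remains true after descent to a small field.
A nonzero multiple of $\alpha$ then maps into the kernel of $\HH^n(U,n)\to\HH^{n-1}(Z,n-1)$.
This kernel is a quotient of $\HH^n(X,n)$, which is negligible by Proposition \ref{prop:projective} because $n\geq1$.
Lemma \ref{lem:criterion} gives (2).

We prove (1) by induction, starting from $K^M_0=\Z$.
Some finite extension $F'/F$ has a smooth projective model $X'$.
The norm map, Lemma \ref{lem:groups}(2) and item (2) give injections
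$$
L(K^M_n(F))\hookrightarrow L(K^M_n(F'))\hookrightarrow\bigoplus_{x\in X'^{(1)}}L(K^M_{n-1}(\kappa(x))).
$$
The group on the right is free by induction, and so are its subgroups.

Let now $k$ be algebraically closed.
The group $K^M_n(F)$ has no $p$-torsion by Theorem \ref{thm:BL}, and its remaining torsion is divisible by \cite[Theorem B.1]{CTS}.
Thus $K^M_n(F)^\circ$ is divisible, which settles (3) for Milnor K-theory.
Put $M\coloneqq L(K^M_n(F))$.
By \cite[Theorem 4.1]{Kah18}, the map $K^M_n(F)\to K_n(F)$ is injective with divisible cokernel $B$.
Suslin's map $K_n(F)\to K^M_n(F)$ restricts to $\pm(n-1)!$ on $K^M_n(F)$, see \cite{NS}.
It induces a map $K_n(F)\to M$ whose image $I$ contains $(n-1)!M$.
The group $I/(n-1)!M$ is a quotient of $B$ of finite exponent, hence zero.
So $K_n(F)$ surjects onto the free group $(n-1)!M\simeq M$.
The kernel is an extension of $B$ by $K^M_n(F)^\circ$ and is therefore divisible.
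\end{proof}

\section{Singular schemes}\label{sec:singular}

\subsection{Gluing division points}
Let $X$ be an algebraic scheme, let $\mathcal P$ be a Zariski presheaf of abelian groups on $X$ with associated sheaf $\mathcal F$, and let $\alpha\in\mathcal F(X)$.
A \emph{presentation} of $\alpha$ consists of a finite open cover $\{U_a\}$ of $X$, lifts $\alpha_a\in\mathcal P(U_a)$ of $\alpha$, and finite open covers $\{V_{abc}\}_c$ of $U_a\cap U_b$ on whose members $\alpha_a$ and $\alpha_b$ agree.
Presentations exist because $X$ is Noetherian.
We always take $V_{aac}=U_a$.

\begin{lemma}\label{lem:glue}
Let $\Sigma$ be a multiplicative set of positive integers.
Suppose that for some presentation of $\alpha$ and some nonzero integers $N,N'$ the following holds.
\begin{enumerate}
\item $N\alpha_a\in m\mathcal P(U_a)$ for all $a$ and all $m\in\Sigma$.
\item The groups $\mathcal P(V_{abc})$ carry endomorphisms $\theta$ that commute with the restriction maps from $U_a$ and $U_b$, kill the $m$-torsion for all $m\in\Sigma$, and satisfy $\theta\alpha_a=N'\alpha_a$.
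\end{enumerate}
Then there is a homomorphism $\Sigma^{-1}\Z\to\mathcal F(X)$ with $1\mapsto NN'\alpha$.
\end{lemma}
\begin{proof}
For $m\in\Sigma$, choose $\beta_{a,m}\in\mathcal P(U_a)$ with $m\beta_{a,m}=N\alpha_a$.
By (2), the element $\theta\beta_{a,m}$ is independent of this choice.
On $V_{abc}$, the difference $\beta_{a,m}-\beta_{b,m}$ is $m$-torsion and so it is killed by $\theta$.
The $\theta\beta_{a,m}$ therefore glue to a section $\gamma_m\in\mathcal F(X)$.
Independence of choices gives $m'\gamma_{mm'}=\gamma_m$ and $\gamma_1=NN'\alpha$.
We send $1/m$ to $\gamma_m$.
\end{proof}

\subsection{Primes invertible in the ground field}
We use the motivic cohomology $H^i_\mot$ of Elmanto and Morrow \cite[Theorem 1.1 and \S1.3]{EM}.
It is the cohomology of a presheaf of complexes on quasi-compact quasi-separated schemes over a field, it commutes with filtered limits of schemes along affine maps, and it has the following properties.
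\begin{enumerate}
\item[(M1)] On smooth schemes it agrees with $H^i(-,\Z(n))$.
\item[(M2)] $H^i_\mot(V,\Z/m(n))=H^i_\et(V,\mu_m^{\otimes n})$ for $i\leq n$ and $m$ prime to $p$.
\item[(M3)] Symbols identify $\KM_n$ with the Zariski sheaf associated to $H^n_\mot(-,\Z(n))$.
\end{enumerate}
We put $\HH^i_\et(V,n)\coloneqq\prod_mH^i_\et(V,\mu_m^{\otimes n})$, where $m$ runs through the positive integers prime to $p$.

\begin{lemma}\label{lem:etale}
Let $V$ be an algebraic scheme over a small field.
Let $V_0\to V$ be proper and surjective, where $V_0$ is a disjoint union of smooth quasi-projective varieties.
Then $\HH^{n-1}_\et(V,n)$ and the kernel of $\HH^n_\et(V,n)\to\HH^n_\et(V_0,n)$ are negligible.
\end{lemma}
\begin{proof}
Using alterations, extend $V_0\to V$ to a proper hypercover $V_\bullet$ whose terms are of the same kind as $V_0$.
Only finitely many terms matter, and we may assume that they are defined over $k_0$.
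Cohomological descent gives a spectral sequence with $E_1^{a,b}=\HH^b_\et(V_a,n)$ that converges to $\HH^{a+b}_\et(V,n)$.
Both groups in the statement have finite filtrations by subquotients of terms with $b<n$.
These terms are negligible by Theorem \ref{thm:BL} and Corollary \ref{cor:below}.
\end{proof}

\subsection{The characteristic}
In this subsection $p>1$, and $n\geq1$ is fixed.
Let $K$ denote non-connective K-theory.
For an algebraic scheme $V$ we put
$$
\KK_j(V)\coloneqq\prod_{r\geq1}K_j(V,\Z/p^r),\qquad
M_j(V)\coloneqq\ker\Bigl(\KK_j(V)\to\prod_{x\in V}\KK_j(\kappa(x))\Bigr).
$$
Both are contravariant in $V$, and the absolute Frobenius $\Fr$ acts on them.
We call a $\Z[\Fr]$-module \emph{$\Fr$-negligible} if it is killed by $P(\Fr)$ for some $P\in\Z[t]$ with $P(p^n)\neq0$.
This property is again stable under subquotients and extensions.

\begin{proposition}\label{prop:p}
The module $M_j(V)$ is $\Fr$-negligible for $j\geq n$, and $\KK_j(V)$ is $\Fr$-negligible for $j>n$.
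\end{proposition}
\begin{proof}
For a field $F$ of characteristic $p$ we have $K_j(F,\Z/p^r)=K^M_j(F)/p^r$ by \cite{GL00}, and $\Fr$ acts on this group as $p^j$.
The second assertion therefore follows from the first.

Suppose first that $V$ is smooth.
By Gersten's conjecture, the sheaf $\mathcal K_q(\Z/p^r)$ embeds into its generic stalks, and so $\Fr$ acts on it as $p^q$.
The Zariski descent spectral sequence filters $M_j(V)$ by subquotients of
$$
\prod_rH^a(V,\mathcal K_{j+a}(\Z/p^r)),\qquad1\leq a\leq\dim V .
$$
These are killed by $\Fr-p^{j+a}$, where $j+a>n$.
This settles the smooth case.

In general we use induction on $\dim V$.
A power of $\Fr$ factors through $V_{\mathrm{red}}$ and so kills the kernel of $M_j(V)\to M_j(V_{\mathrm{red}})$.
We may thus assume that $V$ is reduced; in dimension zero it is then smooth.
Let $V'\to V$ be the disjoint union of good alterations of the irreducible components.
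By \cite[5.2.2]{RG}, there is a disjoint union $\tilde V$ of blow-ups of these components such that the strict transform $g\colon\tilde V'\to\tilde V$ of $V'$ is flat, hence finite and locally free.
The map $g_\ast g^\ast$ is multiplication by $[g_\ast\mathcal O]\in K_0(\tilde V)$.
On each component, this class is the sum of a positive integer and a nilpotent element.
Hence the kernel of $g^\ast$ on $\KK_j(\tilde V)$ is killed by some integer $e\geq1$.

The proper morphism $\tilde V\to V$ is an isomorphism outside a nowhere dense closed subscheme $Z$.
Let $E\subset\tilde V$ be its preimage and let $Z_s$, $E_s$ be the $s$-th infinitesimal thickenings; they have dimension less than $\dim V$.
Let $\Phi_s$ be the homotopy fibre of
$$
K(V)\longrightarrow B_s\coloneqq K(\tilde V)\times_{K(E_s)}K(Z_s).
$$
By the pro-descent theorem of Kerz--Strunk--Tamme \cite[Theorem A]{KST}, each pro-group $\{\pi_q\Phi_s\}_s$ is zero.
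Choose $s'$ such that $\pi_j\Phi_{s'}\to\pi_j\Phi_1$ is zero, and then $s\geq s'$ such that $\pi_{j-1}\Phi_s\to\pi_{j-1}\Phi_{s'}$ is zero.
By the universal coefficient sequence, $\pi_j(\Phi_s/p^r)\to\pi_j(\Phi_1/p^r)$ is then zero for all $r$.
Since $\Phi_s\to K(V)$ factors through $\Phi_1$, the map $K_j(V,\Z/p^r)\to\pi_j(B_s/p^r)$ is injective for all $r$.
It follows that
$$
A\coloneqq\ker\bigl(\KK_j(V)\to\KK_j(\tilde V)\oplus\KK_j(Z_s)\bigr)
$$
is a subquotient of $\KK_{j+1}(E_s)$.
By induction, $A$ is $\Fr$-negligible.

Finally, consider the map $M_j(V)\to M_j(V')\oplus M_j(Z_s)$.
Its target is $\Fr$-negligible by the smooth case and by induction.
An element of its kernel vanishes on $\tilde V'$, and so $e$ times that element lies in $A$.
The kernel is thus $\Fr$-negligible as well.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
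Put $A\coloneqq H^0(X,\KM_n)$.
Let $f\colon X'\to X$ be the disjoint union of good alterations $Y_\lambda\setminus D_\lambda$ of the reduced irreducible components of $X$.
We claim that $A^\circ$ is the kernel of
$$
\res\circ f^\ast\colon A\longrightarrow\bigoplus_\lambda\CH^0(D_\lambda^{[n]}).
$$
The target is free of finite rank, and it is zero if $X$ is proper.
By Lemma \ref{lem:groups}, the claim thus implies everything except the description of $T$.

One inclusion is clear.
For the other, let $\alpha\in A$ with $\res(f^\ast\alpha)=0$.
We may assume that $k$ is small.
By Proposition \ref{prop:detect},
\begin{equation}\label{eq:upstairs}
f^\ast\alpha\in H^0(X',\KM_n)^\circ .
\end{equation}

\emph{Step 1: division by integers prime to $p$.}
Let $\Sigma$ be the set of these positive integers and let $\mathcal P=H^n_\mot(-,\Z(n))$.
By (M3), $\alpha$ has a presentation in $\mathcal P$.
After shrinking $G$, we may assume that it preserves the open sets of this presentation and fixes the $\alpha_a$.

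Put $U'_a\coloneqq f^{-1}(U_a)$.
By \eqref{eq:upstairs}, (M1) and Corollary \ref{cor:generic}(2), a nonzero multiple of $f^\ast\alpha_a$ is divisible, and so it vanishes in $\HH^n_\et(U'_a,n)$.
By Lemma \ref{lem:etale}, the corresponding multiple of $\alpha_a$ maps to a $G$-invariant element of a negligible submodule of $\HH^n_\et(U_a,n)$.
Such an element is torsion.
In view of (M2), this gives condition (1) of Lemma \ref{lem:glue}.

By (M2) again, the $m$-torsion of $\mathcal P(V_{abc})$ is a quotient of $H^{n-1}_\et(V_{abc},\mu_m^{\otimes n})$.
Lemma \ref{lem:etale} provides $\theta\in\Z[G]$ of nonzero degree that kills all these groups.
As $\theta\alpha_a=\deg(\theta)\alpha_a$, condition (2) holds too.
We obtain a homomorphism $u\colon\Sigma^{-1}\Z\to A$ with $u(1)=N_1\alpha$ and $N_1\neq0$.
In characteristic zero, $\Sigma^{-1}\Z=\Q$ and the claim is proven.

\emph{Step 2: division by powers of $p>1$.}
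For $x\in X$, choose a point $x'\in X'$ above $x$ with $\kappa(x')/\kappa(x)$ finite.
By \eqref{eq:upstairs} and the norm map, the value of $\alpha$ at $x$ lies in $K^M_n(\kappa(x))^\circ$.
This group is $p$-divisible, because $K^M_n(\kappa(x))$ has no $p$-torsion.

Let $\mathcal K_n$ be the sheaf associated to $\mathcal P=K_n(-)$.
There are natural maps $\KM_n\to\mathcal K_n\to\KM_n$ with composite $\pm(n-1)!$, see \cite{NS} and \cite[Proposition 10]{Ker10}.
Since $\KM_n$ is locally generated by symbols \cite{Ker10}, the image of $\alpha$ in $H^0(X,\mathcal K_n)$ has a presentation in which each $\alpha_a\in K_n(U_a)$ is a sum of products of $n$ units.
In particular, $\Fr\alpha_a=p^n\alpha_a$.

By the first paragraph of this step, $\alpha_a$ maps into $M_n(U_a)$.
Proposition \ref{prop:p} gives $P\in\Z[t]$ with $P(p^n)\neq0$ such that $P(\Fr)$ kills all the groups $M_n(U_a)$ and $\KK_{n+1}(V_{abc})$.
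Then $P(p^n)\alpha_a$ is divisible by all powers of $p$, and $P(\Fr)$ kills the $p$-primary torsion of $K_n(V_{abc})$.
Lemma \ref{lem:glue} therefore applies with $\Sigma=\{p^r\mid r\geq 0\}$ and $\theta=P(\Fr)$.
Mapping back to $\KM_n$, we get a homomorphism $v\colon\Z[1/p]\to A$ with $v(1)=N_2\alpha$ and $N_2\neq0$.

The maps $N_2u$ and $N_1v$ agree on $\Z=\Z_{(p)}\cap\Z[1/p]$.
They define a homomorphism from $\Q=\Z_{(p)}+\Z[1/p]$ to $A$ with $1\mapsto N_1N_2\alpha$.
Hence $\alpha\in A^\circ$, as claimed.

\emph{Step 3: the torsion subgroup.}
Let $X$ be smooth.
Theorem \ref{thm:motivic}(1) implies $\mathcal H^{n-1}(\Z(n))\otimes\Q/\Z=0$.
The Bockstein map thus identifies $\mathcal H^{n-1}(\Q/\Z(n))$ with the torsion subsheaf of $\KM_n$.
By Theorem \ref{thm:BL}, this sheaf is $\bigoplus_{\ell\neq p}\mathcal H^{n-1}_\et(\Q_\ell/\Z_\ell(n))$.
Taking global sections gives the description of $T$.
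\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $k$ be algebraically closed.
The summand $V$ maps to zero under \eqref{eq:red}.
To prove the same for $T$, it suffices to show that $K^M_n(\mathcal O)_\tors$ is $m$-divisible for each local ring $\mathcal O$ of $X$.
For $\ell\neq p$, its $\ell$-primary part is by (M2) and (M3) a quotient of
$$
H^{n-1}_\et(\mathcal O,\Q_\ell/\Z_\ell(n))\simeq K^M_{n-1}(\mathcal O)\otimes\Q_\ell/\Z_\ell ,
$$
and so it is divisible.
Here we trivialize the twist and use the Bloch--Kato isomorphism for arbitrary local rings containing an infinite field \cite[Theorem 7.8]{Ker09}.
The $p$-primary part is $m$-divisible if $m$ is prime to $p$, and it is zero if $X$ is smooth.

Now let $k$ be separably closed and let $m$ be prime to $p$.
For a finite extension $k'/k$, a power of the Frobenius of $\mathcal O\otimes_kk'$ factors through $\mathcal O$.
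As Frobenius acts on $K^M_n$ as $p^n$, the map $K^M_n(\mathcal O)/m\to K^M_n(\mathcal O\otimes_kk')/m$ is bijective.
The sheaf $\KM_n/m$ is therefore unchanged by base change to $\bar k$, and the last assertion follows.
\end{proof}

\appendix

\section{The lattice and the torsion may be large}\label{sec:appendix}

Let $J$ be the Jacobian of a very general complex curve of genus three.
Both examples below go back to Totaro's theorem \cite{Tot} on $\CH^2(J)/\ell$.

\begin{proposition}\label{prop:sharp}
Let $2\leq j\leq n$ and $X=J\times\mathbb P^{j-2}\times\mathbb G_m^{n-j}$.
Then neither $L(H^{n+j}(X,\Z(n)))$ nor $L(H^j(X,\KM_n))$ is finitely generated.
\end{proposition}
\begin{proof}
By the formulas for products with projective space and with $\mathbb G_m$, the group $\CH^2(J)$ is a direct summand of both $H^{n+j}(X,\Z(n))$ and $H^j(X,\KM_n)$.
By \cite[Theorem A.1]{CTS}, a subgroup $M\subset\CH^2(J)$ with $M\otimes\Q_\ell/\Z_\ell=0$ cannot have finitely generated quotient.
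We apply this to $M=\CH^2(J)^\circ$.
\end{proof}

The next lemma is an instance of Gabber's degeneration method \cite[Appendice]{CT}.

\begin{lemma}\label{lem:tate}
Let $X$ be a smooth complex projective variety and let $K$ be an algebraic closure of $\C((t))$.
If $E/K$ is the Tate curve with parameter $t$, then $H^q_{nr}(X,\Q/\Z)$ is a quotient of $H^{q+1}_{nr}(X_K\times E,\Q/\Z)$.
\end{lemma}
\begin{proof}
Let $\mathcal E_e$ be the semi-abelian model of $E$ over $\C[[t^{1/e}]]$; its special fibre is $\mathbb G_m$.
An unramified class on $X_K\times E$ comes from one on the generic fibre of some $X\times\mathcal E_e$.
Its residue along the special fibre is torsion, and it is multiplied by $e'$ when $e$ is replaced by $ee'$.
For suitable $e$, the class is thus unramified on the regular scheme $X\times\mathcal E_e$.
By Gersten's conjecture \cite{Pan}, it is a section of $\mathcal H^{q+1}_\et(\Q/\Z)$, and we may restrict it to the special fibre.
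The result does not depend on $e$.
Composing with the residue along $X\times\{0\}$, we get homomorphisms
$$
H^{q+1}_{nr}(X_K\times E,\Q/\Z)\longrightarrow H^{q+1}_{nr}(X\times\mathbb G_m,\Q/\Z)\longrightarrow H^q_{nr}(X,\Q/\Z).
$$
The isogeny $z\mapsto z^m$ from the Tate curve with parameter $t^{1/m}$ defines a class $a\in H^1_\et(\mathcal E_m,\Z/m)$ that restricts to the Kummer class on the special fibre.
For $\gamma\in H^q_{nr}(X,\Z/m)$, the above composite sends $\gamma\times a$ to $\pm\gamma$.
It is therefore surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Theorem \ref{thm:main}, the group $H^0(X,\KM_n)$ is the direct sum of a $\Q$-vector space and $T=H^{n-1}_{nr}(X,\Q/\Z)$.
For $n\leq3$, the group $T$ is $\Q/\Z$, $H^1(X,\Q/\Z)$ or $\operatorname{Br}(X)$, and so $T/T_\dv\simeq H^n(X,\Z)_\tors$.
For $n=4$, the quotient $T/T_\dv$ is the torsion subgroup of the cokernel of $\CH^2(X)\to H^4(X,\Z)$, see \cite[Th\'eor\`eme 3.7]{CTV}.
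All these groups are finite.

For $n\geq5$, it suffices to find $X$ such that $H^{n-1}_{nr}(X,\Q/\Z)/2$ is infinite.
The field $K$ in Lemma \ref{lem:tate} is isomorphic to $\C$, and so that lemma reduces us to $n=5$.
Let $X=S\times J$, where $S$ is a very general Enriques surface.
Let $\mathcal T^3(X)$ be the group of torsion classes in the Griffiths group $\operatorname{Griff}^3(X)$ with trivial transcendental Abel--Jacobi invariant.
By \cite[Theorem 1.3 and Corollary 1.4]{Sch25} together with \cite{Tot}, it contains infinitely many $2$-torsion classes $K_S\times z$ that are linearly independent modulo $2$ in the group of cycles modulo algebraic equivalence.
Hence $\mathcal T^3(X)/2$ is infinite.
By \cite[Corollary 7.23]{Sch23}, the group $\mathcal T^3(X)$ is a quotient of $H^4_{nr}(X,\Q/\Z)$, and the theorem follows.
\end{proof}

\end{document}
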